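\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof that forests with at least $2\ell+1$ vertices
are $\ell$-recognizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deleting $\ell$ vertices from an $n$-vertex graph in all possible ways
produces its {\it $(n-\ell)$-deck}.  Kostochka, Nahvi, West, and Zirlin proved
that this deck determines whether the graph is acyclic, provided that
$n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$.  We give a short, self-contained proof of
their theorem, with the same sharp threshold.  It counts the neighbors of the
copies of one small tree and ends by comparing numbers of leaves.
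\end{abstract}

\section{Introduction}

An $n$-vertex graph has $\binom nm$ induced subgraphs with $m$ vertices.  Taken
up to isomorphism and with multiplicity, they form its {\it $m$-deck}, and each
of them is a {\it card}.  The graph is {\it $\ell$-reconstructible} if no other
graph shares its $(n-\ell)$-deck.  Throughout, graphs are finite and simple,
and $\ell$ is a positive integer.  The Reconstruction Conjecture of
Kelly~\cite{Kel} and Ulam~\cite{U} concerns $\ell=1$; the version for general
$\ell$ is as follows.

\begin{conjecture}[{\rm Manvel~\cite{M}}]
For each $\ell$, all sufficiently large graphs are $\ell$-reconstructible.
\end{conjecture}

To prove this for a particular family, one usually begins by showing that the
deck reveals membership in the family (see~\cite{BH}).  A family of $n$-vertex
graphs is {\it $\ell$-recognizable} if no member has the same $(n-\ell)$-deck
as a nonmember.  Our purpose is to give a short proof of the following theorem.

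\begin{theorem}[{\rm Kostochka, Nahvi, West, and Zirlin~\cite{KNWZ}}]
\label{mainthm}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then the acyclic graphs with $n$
vertices form an $\ell$-recognizable family.
\end{theorem}

Both hypotheses are needed.  Write $P_r$ and $C_r$ for the path and the cycle
with $r$ vertices, and write $+$ for disjoint union.  The graph $C_4+P_1$ has
the same $3$-deck as the tree obtained by subdividing one edge of $K_{1,3}$.
For $\ell\ge2$, Spinoza and West~\cite{SW} showed that $C_{\ell+1}+P_{\ell-1}$
has the same $\ell$-deck as $P_{2\ell}$.

The trees are the acyclic graphs with $n-1$ edges, and the deck determines the
number of edges.  Hence, as observed in~\cite{KNWZ}, the theorem also covers
trees.

\begin{corollary}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then the trees with $n$ vertices form
an $\ell$-recognizable family.
\end{corollary}

Groenland, Johnston, Scott, and Tan~\cite{GJST} independently obtained this
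corollary for $n\ge3\ell+4$.  They also proved that connectedness is
$\ell$-recognizable when $n\ge10\ell$.  The corollary is the starting point for
the proof in~\cite{KNWZt} that $n$-vertex trees are $\ell$-reconstructible when
$n\ge6\ell+11$.

The only earlier proof of Theorem~\ref{mainthm} that we know is the original
one.  It counts maximal subtrees of a suitable diameter and bounds the number
of their centers by a marking process, which handles $n\ge2\ell+2$.  For
$n=2\ell+1$, it also needs an extremal result on long paths in trees resembling
spiders, and a separate analysis of decks having a card of diameter $3$.  We
use none of these tools, and we treat all $n\ge2\ell+1$ together.

Suppose that a forest $F$ has the same deck as a graph $H$ containing a cycle.
Counting edges shows that some small tree $T$ is a component of $H$ more often
than it is a component of $F$.  The deck would expose this if every copy of $T$
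fit in a card together with its neighbors.  In $H$ every copy does fit, because
the component $T$ and a long cycle use up so many vertices.  Hence some copy in
$F$ does not fit.  This gives $F$ more leaves than $H$, although the two graphs
have the same degree list.

The closest earlier argument is that of Groenland et al.~\cite[Section~4]{GJST}
for connectedness.  The idea of detecting a component from the numbers of
neighbors of its copies is theirs, as is Lemma~\ref{count}(a), which builds on
counting arguments of Kelly~\cite{Kel} and Taylor~\cite{Tay}.  Comparing a long
cycle or path with a large subtree of small diameter is also an existing idea;
forms of it occur in~\cite{GJST,KNWZ,KNWZt}.  Lemma~\ref{degrees} is a special
case of a result on degree lists in~\cite{KNWZ}, proved here more briefly.  What
we add is the bound in Lemma~\ref{fit}, which plays the copies of $T$ against
the vertices occupied by the component $T$ itself, and the final count of
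leaves.  No result from the literature is assumed in the proof.

Section~\ref{Scount} presents the one counting lemma that we need, and
Section~\ref{Sproof} proves the theorem.

\section{Degrees of Subgraphs}\label{Scount}

We extend the degree list of a graph from single vertices to copies of a fixed
tree.

\begin{definition}
For a set $A$ of vertices in a graph $G$, let $N[A]$ consist of $A$ and all
vertices having a neighbor in $A$.  The {\it degree} of $A$ is
$d(A)=|N[A]|-|A|$.  A {\it copy} of a tree $T$ in $G$ is a vertex set $A$ such
that the induced subgraph $G[A]$ is isomorphic to $T$.  The {\it $T$-degree
list} of $G$ is the multiset of the degrees of all copies of $T$ in $G$.
\end{definition}

The $P_1$-degree list is the ordinary degree list.  For every tree $T$, the
number of zeros in the $T$-degree list is the number of components isomorphic
to $T$.

\begin{lemma}\label{count}
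Let $F$ and $H$ be $n$-vertex graphs with the same $m$-deck, and let $T$ be a
tree with $t$ vertices, where $t\le m$.
\begin{itemize}
\item[\rm(a)] For $0\le j\le m-t$, the sum $\sum_A\binom{d(A)}{j}$ over all
copies $A$ of $T$ has the same value in $F$ as in $H$.
\item[\rm(b)] If all copies of $T$ in $F$ and in $H$ have degree at most $m-t$,
then $F$ and $H$ have the same $T$-degree list.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The sum counts the pairs $(A,J)$ in which $A$ is a copy of $T$ and $J$ is a
$j$-element subset of $N[A]-A$.  Whether $(A,J)$ is such a pair can be seen in
any card containing $A\cup J$, and there are exactly $\binom{n-t-j}{m-t-j}$ of
these cards.  We therefore obtain the sum by counting such pairs within each
card, adding the results, and dividing by $\binom{n-t-j}{m-t-j}$.

(b) If the lists differ, then let $j$ be the largest number whose
multiplicities in the two lists differ.  By hypothesis, $j\le m-t$.  In the
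sums of part (a), entries less than $j$ contribute $0$, entries greater than
$j$ contribute the same total for both graphs, and each entry equal to $j$
contributes $1$.  Thus the two sums differ, a contradiction.
\end{proof}

Taking $T=P_1$ and $j=1$ in part (a) shows that $F$ and $H$ have the same
number of edges when $m\ge2$.

\section{Excluding Ambiguous Decks}\label{Sproof}

As in~\cite{KNWZ}, call a deck {\it ambiguous} if it belongs both to a forest
and to a graph containing a cycle.  Throughout this section, assume that
$n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, and let $m=n-\ell$.  Thus $m\ge2$ and
$n\le2m-1$.  Toward a contradiction, suppose that an $n$-vertex forest $F$ has
the same $m$-deck as an $n$-vertex graph $H$ containing a cycle.

All cards are acyclic, so every cycle in $H$ has at least $m+1$ vertices.  Fix
a component $K$ of $H$ that contains a cycle.  At most $m-2$ vertices lie
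outside $K$, so all other components of $H$ are trees.

\begin{lemma}\label{surplus}
Some tree occurs as a component more often in $H$ than in $F$.
\end{lemma}
\begin{proof}
Let $c$ be the number of components of $H$ other than $K$.  Since $K$ has at
least as many edges as vertices, $|E(F)|=|E(H)|\ge n-c$.  Hence the forest $F$
has at most $c$ components.  One of them has at least $m$ vertices, because $K$
yields a connected card.  Thus $F$ has at most $c-1$ components with fewer than
$m$ vertices, while $H$ has $c$ such components, all of them trees.
\end{proof}

Fix such a tree $T$, and let $t=|V(T)|$.  Since $H$ has a component with $t$
vertices in addition to $K$,
\begin{equation}\label{size}
m+1\le |V(K)|\le n-t\le 2m-1-t.
\end{equation}
In particular, $1\le t\le m-2$.  If $m\le3$, then \eqref{size} forces
$(m,t,n)=(3,1,5)$, which is the excluded case $(n,\ell)=(5,2)$.  Hence $m\ge4$.

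The next lemma is the heart of the proof.

\begin{lemma}\label{fit}
If $A$ induces in $H$ a tree with at most $t$ vertices, then $|N[A]|\le m$.
Equality is possible only if $H[A]$ is a path.
\end{lemma}
\begin{proof}
If $A$ lies outside $K$, then so does $N[A]$, and $|N[A]|\le m-2$.  Hence we
may assume $A\subseteq V(K)$.  Let $p$ be the number of vertices in a longest
path in $H[A]$.  Enlarge $H[A]$ to a tree $B$ with vertex set $N[A]$ by
attaching each vertex of $N[A]-A$ as a leaf, using one of its edges to $A$.
Every path in $B$ has at most $p+2$ vertices.

Extend $B$ to a spanning tree $S$ of $K$.  Since $K$ contains a cycle, some
edge $xy$ of $K$ is not in $S$.  The $x,y$-path $P$ in $S$ forms a cycle with
$xy$, so $P$ has at least $m+1$ vertices.  Both $P$ and $B$ are subtrees of the
tree $S$, so their intersection is empty or connected.  In the latter case it
is a path in $B$.  Thus $P$ and $B$ share at most $p+2$ vertices, and
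\eqref{size} gives
$$
|N[A]|+(m+1)-(p+2)\le|V(K)|\le 2m-1-t.
$$
That is, $|N[A]|\le m-(t-p)$.  Since $p\le|A|\le t$, we obtain $|N[A]|\le m$,
and equality requires $p=|A|$.
\end{proof}

We apply this bound twice, first to single vertices and then to copies of $T$.

\begin{lemma}\label{degrees}
The graphs $F$ and $H$ have the same degree list.
\end{lemma}
\begin{proof}
By Lemma~\ref{fit}, every vertex of $H$ has degree at most $m-1$.  By
Lemma~\ref{count}(b) for the tree $P_1$, it suffices to prove the same bound
in $F$.

If some vertex of $F$ has degree at least $m$, then
$\sum_v\binom{d(v)}{m-1}\ge m$ in $F$.  By Lemma~\ref{count}(a), this also
holds in $H$, where the sum counts the vertices with degree $m-1$.  Choose $m$
such vertices in $H$.  They induce an acyclic card, so at most $m-1$ edges are
counted twice in the sum of their degrees.  Therefore
$$
(m-1)^2=m(m-1)-(m-1)\le|E(H)|=|E(F)|\le n-1\le2(m-1),
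$$
which contradicts $m\ge4$.
\end{proof}

We can now prove Theorem~\ref{mainthm}, restated in terms of ambiguous decks.

\begin{theorem}
If $n\ge2\ell+1$ and $(n,\ell)\ne(5,2)$, then no $n$-vertex graph has an
ambiguous $(n-\ell)$-deck.
\end{theorem}
\begin{proof}
Otherwise, we have $F$, $H$, and $T$ as above.  By the choice of $T$, the
$T$-degree lists of $F$ and $H$ have different numbers of zeros.  By
Lemma~\ref{fit}, every copy of $T$ in $H$ has degree at most $m-t$.  Hence
Lemma~\ref{count}(b) provides a copy $A$ of $T$ in $F$ with $d(A)>m-t$.  For
$j=m-t$, the sum in Lemma~\ref{count}(a) is now positive, so some copy of $T$
in $H$ has degree at least $m-t$.  This copy attains equality in
Lemma~\ref{fit}, so $T$ is a path.

It remains to count leaves, meaning vertices with degree $1$.  In $H$, a
component isomorphic to the path $T$ has at most two leaves.  A cycle in $K$
has at least $m+1$ vertices, none of which is a leaf.  Hence the number of
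leaves of $H$ is at most
$$
2+\bigl(n-t-(m+1)\bigr)\le m-t.
$$
In $F$, for each $u\in N[A]-A$, take the edge from $A$ to $u$ and extend it
beyond $u$ as a path until reaching a leaf.  Since $F$ is acyclic and $F[A]$ is
connected, these paths never return to $A$ and are disjoint outside $A$.  Thus
$F$ has at least $d(A)$ leaves.  Since $d(A)>m-t$, this contradicts
Lemma~\ref{degrees}.
\end{proof}

\end{document}
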